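# A short proof of the smallest singular value bound for deformed random rectangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of F. Yang's lower bound on the smallest singular value of $TX-B$, where $X$ is a random rectangular matrix and $T,B$ are deterministic. The proof consists of five lemmas, all proved in full, and standard upper bounds on operator norms. It also removes the factor $N^{-\tau}$ from Yang's theorem.

## 1. Results and background

Throughout, $1\le n\le N\le M\le\Lambda N$ and $d=N-n+1$. The real $M\times n$ matrix $X$ has independent entries of mean $0$ and variance $1$, identically distributed within each column. We write $s_{\min}(Z)=\min_{|x|=1}|Zx|$.

**Theorem 1.** Suppose that $\mathbb E|X_{ij}|^p\le\sigma_p$ for every $p$. Let $T$ be a deterministic $N\times M$ matrix such that the eigenvalues of $TT^{\mathsf T}$ lie in $[K_0^{-1},K_0]$. Let $B$ be a deterministic $N\times n$ matrix with $\|B\|\le K_0\sqrt N$. Then for all $\Gamma>0$, $\varepsilon\ge0$ and $N\ge N_0$,
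$$\mathbb P\Big(s_{\min}(TX-B)\le\varepsilon\big(\sqrt N-\sqrt{n-1}\big)\Big)\le(C\varepsilon)^d+N^{-\Gamma}.$$
Here $C$ depends only on $(\sigma_p),\Lambda,K_0$, and $N_0$ only on $(\sigma_p),\Lambda,\Gamma$.

If the entries are uniformly subgaussian, the bound holds for all $N$ with $e^{-cN}$ in place of $N^{-\Gamma}$, where $C,c$ depend only on $\Lambda$, $K_0$ and the subgaussian moment.

We deduce this from the following estimate.

**Theorem 2.** Suppose that $\mathbb EX_{ij}^4\le\kappa$. Let $P$ be a deterministic $N\times M$ matrix with $PP^{\mathsf T}=\mathrm{Id}$, let $A$ be any deterministic $N\times n$ matrix, and let $K\ge1$. Then for all $\varepsilon\ge0$,
$$\mathbb P\Big(s_{\min}(PX-A)\le\frac{\varepsilon d}{\sqrt N},\ \ \|PX-A\|\le K\sqrt N\Big)\le(C\varepsilon)^d+e^{-cN},$$
where $C,c>0$ depend only on $\Lambda,\kappa,K$.

### Previous results

Yang [Y, Theorem 1.1 and Remark 1.3] proved Theorem 1, but with the smaller threshold $\varepsilon N^{-\tau}(\sqrt N-\sqrt{n-1})$, for any fixed $\tau>0$, in the non-subgaussian case. Theorem 1.2 of [Y] is the version of Theorem 2 for entries of subgaussian moment at most $\psi\le N^\omega$, with the weaker bound $(C\psi^L\varepsilon)^d+e^{-cN/\psi^4}$. Our two theorems contain all these statements. I know of no other proof for this model.

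For $T=\mathrm{Id}$ and $B=0$, the sharp bound for i.i.d. subgaussian entries is due to Rudelson and Vershynin [RV2]. Livshyts [Li] obtained it under finite variance and anti-concentration, with $\varepsilon\log(1/\varepsilon)$ in place of $\varepsilon$ on the right. Dabagia and Fernandez [DF] obtained the sharp bound under $2+\delta$ moments without identical distribution, using the nets of [Li] and a separate distance theorem [F]. For square matrices, see [JSS] on additive deformations and [LP] on multiplicative ones.

### What is new

The overall plan is that of [RV1, RV2]: near-null vectors are spread, random kernels have no arithmetic structure, and one averages over blocks of columns. The contribution is to carry out this plan with much less machinery.

| In [Y] | Here |
|---|---|
| Quoted small-ball theorems (Hanson–Wright, Berry–Esseen, linear images, multidimensional Littlewood–Offord) and tensorization | One Fourier inequality (Lemma 1) |
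| Two compressible/incompressible decompositions, and Ball's cube-slicing theorem | One count of integer points, used in Lemmas 2 and 3 |
| Reduction to subgaussian entries, with a growing subgaussian moment tracked throughout | Selection of half of a block of columns (Lemma 5) |
| A decoupling lemma, a second net argument and a dyadic sum over norms | Comparison of two independent blocks (Proposition 6) |
| A separate proof for tall matrices | Appending columns |

## 2. Notation

Until Section 7, we work under the hypotheses of Theorem 2, with $\kappa\ge3$. Constants $C,c>0$ depend only on $\Lambda,\kappa,K$ and may change from line to line. We assume that $N$ exceeds a large constant, except in Step 3 of Section 6.

Write $\Pi_F$ for the orthogonal projection onto a subspace $F$, and put
$$E=P^{\mathsf T}\mathbb R^N\subset\mathbb R^M,\qquad Y=X-P^{\mathsf T}A,\qquad Z=\Pi_EY,\qquad\Omega=\{\|Z\|\le K\sqrt N\}.$$
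Then $\dim E=N$, and $Z=P^{\mathsf T}(PX-A)$ has the same singular values as $PX-A$. Subscripts on $X,Y,Z$ select columns.

Call a random vector in $\mathbb R^M$ *admissible* if it is a deterministic translate of a vector with i.i.d. coordinates of mean $0$, variance $1$ and fourth moment at most $\kappa$. Since $\kappa\ge3$, expanding the fourth moment shows that $Yx$ is admissible for every unit vector $x$.

For $x\in\mathbb R^k$, let $\Delta(x)=\operatorname{dist}(x,\mathbb Z^k)$. We have
$$\#\{p\in\mathbb Z^k:|p|\le r\}\le e^{3r\sqrt k}.\tag{1}$$
Indeed, with $s=r/\sqrt k$, the left side is at most $e^{r^2/s}\big(\sum_{j\in\mathbb Z}e^{-j^2/s}\big)^k\le e^{r^2/s}(1+2s)^k$. By translation, every ball of radius $r$ contains at most $e^{6r\sqrt k}$ integer points.

We also use the usual volume bounds in a $k$-dimensional Euclidean space:

- A ball of radius $\eta\sqrt k$ has volume at most $(5\eta)^k$.
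- A ball of radius $r$ is covered by at most $(1+2r/s)^k$ balls of radius $s$.
- For $\eta\le1$, the unit sphere contains an $\eta$-net of size at most $2k(1+2/\eta)^{k-1}\le6^k\eta^{1-k}$.

## 3. One Fourier inequality

This is a form of the Esseen–Halász method [H]. We bound a Laplace transform, so the bounds for independent columns simply multiply. Set $b=\sqrt{8\kappa}$ and $c_0=2/b^2$.

**Lemma 1.** Let $\xi$ be admissible and let $F\subset\mathbb R^M$ be a subspace of dimension $l\ge1$. There is a random vector $U$ in $F$, with $|U|\le b\sqrt l$ and density at most $10^l$, such that for all $t>0$,
$$\mathbb E\,e^{-|\Pi_F\xi|^2/t^2}\le\mathbb E\,e^{-c_0\Delta(U/t)^2}.$$

*Proof.* The density $\frac32(1-|u|)^2$ on $[-1,1]$ has characteristic function $h(x)=6(x-\sin x)/x^3$. We have $h(x)\ge1-x^2/20$ for $|x|\le2$, and $h(x)\ge3/x^2$ for $|x|\ge2$. Hence $h(x)\ge(1+x^2)^{-1}\ge e^{-x^2}$.

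Let $U_0$ have independent coordinates with this density in an orthonormal basis of $F$. Then $e^{-|\Pi_Fy|^2}\le\mathbb E\,e^{i\langle U_0,y\rangle}$ for every $y$, so
$$\mathbb E\,e^{-|\Pi_F\xi|^2/t^2}\le\mathbb E_{U_0}\big|\mathbb E_\xi\,e^{i\langle U_0/t,\xi\rangle}\big|.$$

Let $\bar\xi$ be the difference of two independent copies of $\xi_1$. Since $\mathbb E\bar\xi^4\le4\kappa$,
$$2=\mathbb E\bar\xi^2\le1+b^2\,\mathbb P(1\le|\bar\xi|\le b)+4\kappa/b^2.$$
Thus $\mathbb P(1\le|\bar\xi|\le b)\ge c_0/4$. Let $\zeta$, independent of $U_0$, have the law of $|\bar\xi|$ conditioned on this event.

For $\varphi(s)=|\mathbb E\,e^{2\pi is\xi_1}|$ we have $\varphi\le e^{-(1-\varphi^2)/2}$ and
$$1-\varphi(s)^2=2\,\mathbb E\sin^2(\pi s\bar\xi)\ge8\,\mathbb E\,\Delta(s\bar\xi)^2.$$
Multiplying over coordinates and then applying Jensen's inequality gives
$$\big|\mathbb E\,e^{2\pi i\langle\theta,\xi\rangle}\big|\le e^{-4\mathbb E\Delta(\bar\xi\theta)^2}\le e^{-c_0\mathbb E\Delta(\zeta\theta)^2}\le\mathbb E\,e^{-c_0\Delta(\zeta\theta)^2}.$$
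Take $U=\zeta U_0/(2\pi)$. As $\zeta\ge1$, its density is at most $(3\pi)^l\le10^l$. ∎

A first consequence is
$$\mathbb E\,e^{-|\Pi_F\xi|^2/(2b)^2}\le e^{-c\dim F}\qquad\text{if }\dim F\in\{1,N\}.\tag{2}$$
To see this, take $t=2b$.

- If $\dim F=1$, then $|U/t|\le\frac12$, so $\Delta(U/t)=|U|/t$. Also $|U|\ge\frac1{40}$ with probability at least $\frac12$. This gives (2) for every $N$, with $c$ depending only on $\kappa$.
- If $\dim F=N$, then $|U/t|\le\sqrt N/2$. For $\eta\le\frac12$, a union bound over the integer points of norm at most $\sqrt N$ gives $\mathbb P(\Delta(U/t)\le\eta\sqrt N)\le e^{3\Lambda N}(20b)^N(5\eta)^N$. For a small constant $\eta$, the left side of (2) is therefore at most $e^{-N}+e^{-c_0\eta^2N}$.

## 4. Near-null vectors stay away from the lattice

Fix $S\subset[n]$ with $|S|\ge N/2$. The next lemma treats left and right near-null vectors together.

**Lemma 2.** There is a constant $\gamma\in(0,\frac12]$ with the following property. Let $(V,L)$ be either $(Z,\mathbb R^n)$ or $(Z_S^{\mathsf T},E)$. On $\Omega$, outside an event of probability $e^{-cN}$, every $x\in L$ with
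$$0<|x|\le\gamma\sqrt N\quad\text{and}\quad|Vx|\le\gamma\sqrt N\,|x|$$
satisfies $\Delta(x)>\gamma|x|$.

*Proof.* For a unit vector $y\in L$, we have $\mathbb E\,e^{-|Vy|^2/(2b)^2}\le e^{-cN}$. In the first case this is (2) with $F=E$ and $\xi=Yy$. In the second it is the product over $j\in S$ of (2) with $F=\mathbb Ry$ and $\xi=Y_j$. By Markov's inequality there is a constant $c_1>0$ such that
$$\mathbb P\big(|Vy|\le c_1\sqrt N\,|y|\big)\le e^{-c_1N}\qquad\text{for all }y\in L\setminus\{0\}.$$
Choose $\gamma\le\frac12$ with $2\gamma(1+K)\le c_1$ and $6\gamma\Lambda\le c_1/2$.

Suppose that $\Omega$ holds, that $x$ is as in the statement, and that $|x-p|\le\gamma|x|$ for an integer point $p$. Then $|p|\le2\gamma\sqrt N$. The vector $y=\Pi_Lp$ satisfies $|x-y|\le\gamma|x|$, so $|y|\ge|x|/2>0$ and
$$|Vy|\le\gamma(1+K)\sqrt N\,|x|\le c_1\sqrt N\,|y|.$$
By (1) there are at most $e^{6\gamma\Lambda N}\le e^{c_1N/2}$ choices of $p$. A union bound finishes the proof. ∎

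Let $\mu\in(0,1)$ be a constant, to be chosen in Lemma 3, and put $\nu=c_0\mu^2/2\le1$. Call $\theta\in E\setminus\{0\}$ *resonant* if
$$\Delta(\theta)\le\min\big(\gamma|\theta|,\ \mu\sqrt N\big).$$
This is the condition underlying the least common denominator of [RV2].

If an $l$-dimensional subspace $F\subset E$ contains no resonant vector of norm at most $b\sqrt l/t$, then for admissible $\xi$, Lemma 1 gives
$$\mathbb E\,e^{-|\Pi_F\xi|^2/t^2}\le10^l\int_Fe^{-c_0\gamma^2|u|^2/t^2}\,du+e^{-c_0\mu^2N}=(C_0t)^l+e^{-2\nu N}.\tag{3}$$
The constant $C_0$ does not depend on $\mu$.

**Lemma 3.** One can choose $\mu$ so that the following holds. Suppose $|S|=N-l$ with $1\le l\le N/2$. Let $\mathcal G_S$ be the event, determined by $X_S$, that $E\cap\ker Z_S^{\mathsf T}$ contains no resonant vector of norm at most $\sqrt Ne^{\nu N/l}$. Then $\mathbb P(\Omega\setminus\mathcal G_S)\le e^{-cN}$.

*Proof.* In this proof, $C$ does not depend on $\mu$. Resonant vectors have norm at least $\frac12$ and form a closed set. So a line through the origin that contains one contains a shortest one, which we call *primitive*.

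It suffices to exclude primitive vectors from the kernel. Lemma 2 excludes those of norm at most $\gamma\sqrt N$. The others lie in the $O(N)$ sets
$$\Theta_r=\{\theta\text{ primitive}:\ r\sqrt N\le|\theta|\le2r\sqrt N\},\qquad r=2^k\gamma\le e^{\nu N/l},\quad k\ge0.$$

*A net.* Cover $\Theta_r\subset E$ by at most $(1+4r)^N$ balls of radius $\sqrt N$. Every point of $\Theta_r$ is within $\mu\sqrt N$ of an integer point, which lies in one of the concentric balls of radius $2\sqrt N$ in $\mathbb R^M$. By (1), and since $r\ge\gamma$, there are at most $(Cr)^N$ such integer points. For each of them choose one point of $\Theta_r$ within distance $\mu\sqrt N$. This gives a deterministic $2\mu\sqrt N$-net $\mathcal N\subset\Theta_r$. If $\Omega$ holds and $\Theta_r$ meets the kernel, then $|Z_S^{\mathsf T}\theta|\le2K\mu N$ for some $\theta\in\mathcal N$.

*One point of the net.* Fix $\theta\in\mathcal N$ and take $t=\mu\sqrt N/|\theta|\le\mu/r$. For large $N$ we have $b/t<|\theta|$. Since $\theta$ is primitive, (3) applies to $F=\mathbb R\theta$ and yields
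$$\mathbb E\,e^{-\langle Z_j,\theta\rangle^2/(\mu^2N)}\le C_0\mu/r+e^{-2\nu N}\le C\mu/r.$$
Here we used $r\le e^{\nu N}$ and, for large $N$, $e^{-\nu N}\le\mu$. By independence and Markov's inequality,
$$\mathbb P\big(|Z_S^{\mathsf T}\theta|\le2K\mu N\big)\le e^{4K^2N}(C\mu/r)^{N-l}.$$

The union bound over $\mathcal N$ is thus at most $C^N\mu^{N/2}r^l\le(Ce\sqrt\mu)^N$. Choose $\mu$ so that this is at most $e^{-N}$, and sum over $r$. ∎

## 5. Blocks of columns

In this section we assume
$$d\le N\min\Big(\frac{\gamma^4}{4},\frac1{2b^2}\Big),\qquad t_0:=e^{-\nu N/(5d)}\le t\le1.\tag{4}$$

**Lemma 4.** Let $F\subset E$ be a fixed subspace of dimension $2d-1$ with no resonant vector of norm at most $\sqrt N/t_0$. For $I\subset[n]$ with $|I|=d$, and $R\ge1$,
$$\mathbb P\Big(s_{\min}(\Pi_FZ_I)\le t\sqrt d,\ \ \|\Pi_FX_I\|\le R\sqrt d\Big)\le(CRt)^d.$$

*Proof.* Put $W=\Pi_FZ_I/\sqrt d=\Pi_FY_I/\sqrt d$. By (4), we have $b\sqrt{2d-1}/t\le\sqrt N/t_0$ and $e^{-2\nu N}\le t^{2d-1}$. So for each fixed $y\ne0$, (3) and Markov's inequality give
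$$\mathbb P\big(|Wy|\le10t|y|\big)\le e^{100d}\big((C_0t)^{2d-1}+e^{-2\nu N}\big)\le C^dt^{2d-1}.$$

Write $W=G+W_0$, where $G=\Pi_FX_I/\sqrt d$ and $W_0$ is deterministic. The norm of $W_0$ may be large, so we build it into the metric. Define the Euclidean norm
$$\|x\|_*^2=|x|^2+|W_0x|^2/R^2.$$
Take a $t/(5R)$-net, in this norm, of its unit sphere, with at most $6^d(5R/t)^{d-1}$ points.

On the event in question $\|G\|\le R$, so $|Wz|\le2R\|z\|_*$ for all $z$. There is also an $x$ with $\|x\|_*=1$ and $|Wx|\le t|x|\le t$. It satisfies $|W_0x|\le|Gx|+|Wx|\le2R|x|$, and hence $|x|\ge1/\sqrt5>2/5$. The nearest net point $y$ then has $|y|\ge1/5$ and $|Wy|\le2t\le10t|y|$.

The probability is therefore at most $6^d(5R/t)^{d-1}C^dt^{2d-1}$, as required. ∎

For heavy-tailed entries, $\|\Pi_FX_I\|$ need not have a finite $d$-th moment. Discarding half of the columns repairs this. We use the barrier potential of Batson, Spielman and Srivastava [BSS], which was applied to random vectors in [SV]. Related reweighting and selection ideas appear in [RT] and [FP].

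**Lemma 5.** Let $g_1,\dots,g_{2d}$ be independent random vectors in a Euclidean space of dimension $l$, where $1\le l\le5d$, with $\mathbb E\,g_jg_j^{\mathsf T}=\mathrm{Id}$. Let $R\ge1$ be the least number such that some $d$ of them form a matrix of norm at most $R\sqrt d$. Then $\mathbb ER^d\le8^d$.

*Proof.* Start with $Q_0=l\,\mathrm{Id}$. Given $Q_{j-1}$, put $D=(Q_{j-1}+\mathrm{Id})^{-1}$ and
$$w_j=1+\langle Dg_j,g_j\rangle+\frac{|Dg_j|^2}{\operatorname{tr}D^2},\qquad Q_j=Q_{j-1}+\mathrm{Id}-\frac{g_jg_j^{\mathsf T}}{w_j}.$$
By induction, $Q_j\succ0$ and $\operatorname{tr}Q_j^{-1}\le1$. Positivity follows from $\langle Dg_j,g_j\rangle<w_j$. For the trace, the Sherman–Morrison formula gives
$$\operatorname{tr}Q_j^{-1}=\operatorname{tr}D+\frac{|Dg_j|^2}{w_j-\langle Dg_j,g_j\rangle}\le\operatorname{tr}D+\operatorname{tr}D^2\le\operatorname{tr}Q_{j-1}^{-1},$$
because $(s+1)^{-1}+(s+1)^{-2}\le s^{-1}$ for $s>0$.

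It follows that $\mathbb E[w_j\mid g_1,\dots,g_{j-1}]=2+\operatorname{tr}D\le3$, so $\mathbb E\prod_jw_j\le9^d$. Also, $Q_{2d}\succ0$ implies $\sum_jg_jg_j^{\mathsf T}/w_j\preceq7d\,\mathrm{Id}$.

Keep the $d$ vectors of smallest weight, and let $w$ be the largest weight kept. Then $R^2\le7w$ and $w^d\le\prod_jw_j$. Hence $\mathbb ER^{2d}\le63^d$, and Cauchy–Schwarz finishes the proof. ∎

The number $R$ in Lemma 4 must be independent of $X_I$. We arrange this by taking two blocks, applying Lemma 4 to the better one, and taking $R$ from the worse one.

**Proposition 6.** For $J\subset[n]$ with $|J|=4d$, let $\mathcal B_J$ be the event that some $v\in\mathbb R^n$ satisfies $|Zv|\le td$ and $|v_j|\ge1$ for all $j\in J$. Then
$$\mathbb P(\Omega\cap\mathcal B_J)\le(Ct)^d+e^{-cN}.$$

*Proof.* Let $S=[n]\setminus J$, so that $|S|=N-(5d-1)\ge N/2$. By Lemma 3, it suffices to fix a value of $X_S$ for which $\mathcal G_S$ holds and to bound the conditional probability of $\mathcal B_J$ by $(Ct)^d$. Choose a subspace $H\subset E\cap\ker Z_S^{\mathsf T}$ of dimension $5d-1$. It has no resonant vector of norm at most $\sqrt N/t_0$.

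Split $J$ into halves $J_1,J_2$. Let $R_i$ be the number defined in Lemma 5 for the vectors $\Pi_HX_j$, $j\in J_i$. If $R_1\le R_2$, then some $I\subset J_1$ of size $d$ satisfies
$$\|\Pi_HX_I\|\le R_2\sqrt d.\tag{5}$$

Fix one of the at most $4^d$ possible sets $I$, and condition on all columns outside $I$. This fixes $R_2$. Choose $F\subset H$ of dimension $2d-1$ orthogonal to the $3d$ columns $Z_j$, $j\in J\setminus I$. If $v$ witnesses $\mathcal B_J$, then
$$|\Pi_FZ_Iv_I|=|\Pi_FZv|\le td\le t\sqrt d\,|v_I|.$$
Also $\|\Pi_FX_I\|\le\|\Pi_HX_I\|$. By Lemma 4, $\mathcal B_J$ and (5) hold together with conditional probability at most $(CR_2t)^d$. Lemma 5 now gives
$$\mathbb P(\mathcal B_J,\ R_1\le R_2\mid X_S)\le4^d(Ct)^d\,\mathbb E[R_2^d\mid X_S]\le(32Ct)^d.$$
The case $R_2\le R_1$ is the same with the halves exchanged. ∎

## 6. Proof of Theorem 2

**Step 1: small $d/N$.** Assume (4). Suppose that $\Omega$ and the conclusion of Lemma 2 for $V=Z$ hold, and that $s_{\min}(Z)\le\gamma td/(2\sqrt N)$. Choose $x$ with $|x|=\gamma\sqrt N$ and $|Zx|\le\gamma^2td/2$, and let $J_*=\{j:|x_j|\ge\gamma^2/2\}$. By Lemma 2,
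$$\gamma^4N<\Delta(x)^2\le|J_*|/4+\gamma^4N/4.$$
Thus $|J_*|\ge\gamma^4N\ge4d$.

The vector $v=2x/\gamma^2$ witnesses $\mathcal B_J$ for every $J\subset J_*$ of size $4d$. So the proportion of the events $\mathcal B_J$ that occur is at least
$$\binom{|J_*|}{4d}\Big/\binom n{4d}\ge(\gamma^4/e)^{4d}.$$
Markov's inequality, Proposition 6 and Lemma 2 give
$$\mathbb P\Big(\Omega,\ s_{\min}(Z)\le\frac{\gamma td}{2\sqrt N}\Big)\le(Ct)^d+C^de^{-cN}.$$
This extends to $0\le t<t_0$ by monotonicity, since $t_0^d=e^{-\nu N/5}$, and it is trivial for $t>1$. For a small enough constant $\beta>0$, the condition $d\le\beta N$ implies both the first part of (4) and $C^d\le e^{cN/2}$. This proves Theorem 2 when $d\le\beta N$.

**Step 2: all $d$.** Take $\beta$ from Step 1 with $K+3$ in place of $K$; that result also covers $K$. Suppose $d>\beta N$, and put $d'=\lfloor\beta N\rfloor$. Append $d-d'$ independent standard Gaussian columns to $X$, and as many zero columns to $A$.

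This can only decrease $s_{\min}$. It increases the norm by at most $3\sqrt N$, except with probability $e^{-N/2}$, by the standard bound for a Gaussian matrix with at most $N$ rows and columns [DS, Theorem II.13]. Step 1 for the enlarged matrix, with $\varepsilon=1/(eC)$, gives a constant $\varepsilon_1>0$ such that
$$\mathbb P\big(\Omega,\ s_{\min}(Z)\le\varepsilon_1\sqrt N\big)\le e^{-d'}+e^{-cN}+e^{-N/2}\le e^{-c'N}.$$
Since $d\le N$, this proves the theorem for $\varepsilon\le\varepsilon_1$. For larger $\varepsilon$ it is trivial once $C\ge1/\varepsilon_1$.

**Step 3: bounded $N$.** By the one-dimensional case of (2), there is $c_2=c_2(\kappa)\in(0,1)$ such that $\mathbb P(|\langle Z_j,\theta\rangle|\ge c_2)\ge c_2$ for every unit $\theta\in E$. Expose the columns in order, each time taking $\theta$ orthogonal to the previous ones. With probability at least $c_2^N$, every column is at distance at least $c_2$ from the span of its predecessors.

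The product of the singular values is then at least $c_2^N$, so on $\Omega$ we have $s_{\min}(Z)\ge(c_2/(K\sqrt N))^N$. For bounded $N$, the theorem follows by increasing $C$ and decreasing $c$. ∎

## 7. Proof of Theorem 1

Let $p_N$ denote any sequence, depending only on $\Lambda$ and $(\sigma_p)$, that decays faster than every power of $N$. As in [Y], we use the standard bound
$$\mathbb P\big(\|X\|>C_*\sqrt N\big)\le p_N,\qquad C_*=C_*(\Lambda,\sigma_6).\tag{6}$$

Here is a derivation. Latała's theorem [La], for independent centered entries of variance $1$, gives $\mathbb E\|X\|\le C\big(\sqrt M+\sqrt n+(\sigma_4Mn)^{1/4}\big)$. Let $\hat X_{ij}=X_{ij}\mathbf 1_{\{|X_{ij}|\le N^{1/4}\}}$. Then $\mathbb P(\hat X\ne X)\le p_N$ and $\mathbb E\|X-\hat X\|_{HS}^2\le\Lambda\sigma_6N$, so the median of $\|\hat X\|$ is $O(\sqrt N)$. By Talagrand's inequality [T, Theorem 6.6], a convex $1$-Lipschitz function of independent variables in $[-a,a]$ exceeds its median by $u$ with probability at most $4e^{-u^2/(16a^2)}$. Taking $a=N^{1/4}$ and $u=\sqrt N$ gives (6).

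Now put $\Sigma=(TT^{\mathsf T})^{1/2}$, $P=\Sigma^{-1}T$ and $A=\Sigma^{-1}B$. Then
$$PP^{\mathsf T}=\mathrm{Id},\qquad\|A\|\le K_0^{3/2}\sqrt N,\qquad s_{\min}(TX-B)\ge K_0^{-1/2}s_{\min}(PX-A).$$
Since $\sqrt N-\sqrt{n-1}\le d/\sqrt N$, Theorem 2 with $K=C_*+K_0^{3/2}$ yields
$$\mathbb P\Big(s_{\min}(TX-B)\le\varepsilon\big(\sqrt N-\sqrt{n-1}\big)\Big)\le(C\varepsilon)^d+e^{-cN}+p_N.\tag{7}$$
For large $N$, the last two terms sum to at most $N^{-\Gamma}$, which is the asserted bound.

For subgaussian entries, (6) holds with $e^{-N}$ in place of $p_N$ and with $C_*$ depending on $\Lambda$ and the subgaussian moment [RV2, §2]. This gives the second assertion for large $N$. For bounded $N$, use Step 3 with $K$ so large that $\mathbb P(\Omega^c)\le c_2^N/2$.

**Independence of $N_0$ from $K_0$.** The constant $c$ in (7) depends on $K_0$, whereas the threshold $N_0$ stated in [Y] does not. The remaining argument is needed only to match this detail.

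If $N\ge c^{-2}$, then $e^{-cN}\le e^{-\sqrt N}$ is absorbed into $p_N$. For $N<c^{-2}$, it suffices to find $\varepsilon_0=\varepsilon_0((\sigma_p),\Lambda,K_0)>0$ with $\mathbb P(s_{\min}(Z)<\varepsilon_0)\le p_N$, and then to increase $C$.

We remove the shift by comparison with lazy variables, an idea going back to [H, KKS]. Let $X'$ have independent entries, where $X'_{ij}$ is $0$ with probability $\frac12$ and is otherwise the difference of two independent copies of $X_{ij}$. These entries have mean $0$, variance $1$ and $p$-th moments at most $2^p\sigma_p$.

If $\phi$ is the characteristic function of $X_{ij}$, that of $X'_{ij}$ is $(1+|\phi|^2)/2\ge|\phi|$. For any linear map $L$, the function $e^{-|Ly|^2}$ is a Gaussian characteristic function, so $\mathbb E\,e^{-|LY_j|^2}\le\mathbb E\,e^{-|LX'_j|^2}$. With the other columns fixed, $\det(Z^{\mathsf T}Z)$ has the form $|LY_j|^2$. Replacing the columns one at a time gives, for $Z'=\Pi_EX'$ and $\lambda>0$,
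$$\mathbb E\,e^{-\lambda\det(Z^{\mathsf T}Z)}\le\mathbb E\,e^{-\lambda\det(Z'^{\mathsf T}Z')}.$$

Apply (7) to $X'$ with $T=P$, $B=0$ and $K_0=1$. It shows that $s_{\min}(Z')\ge e^{-N}$ except with probability $p_N$. Taking $\lambda=Ne^{2N^2}$ and using Markov's inequality, we get $\mathbb P(\det(Z^{\mathsf T}Z)\le1/\lambda)\le p_N$. Together with (6), this gives
$$s_{\min}(Z)\ge\lambda^{-1/2}(K\sqrt N)^{-N}$$
except with probability $p_N$. The minimum of the right side over $N<c^{-2}$ is the required $\varepsilon_0$. ∎
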